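\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Dom}{Dom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\def\a{\alpha}
\def\s{\sigma}
\def\R{\mathbb{R}}

\begin{document}

\title[Weighted estimates for Hankel potentials]
{A short proof of the two-weight theorem\\ for Hankel potential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nowak and Stempak found all $L^p-L^q$ estimates with two power weights,
$1\le p,q\le\infty$, for the Riesz potentials of the modified Hankel transform
of order $\a>-1$, and all power-weighted $L^p$ spaces on which these potentials
are defined. We give a short and self-contained proof of their theorem, with
every endpoint included. In logarithmic variables the potential is a single
convolution on the line, and the necessary as well as the sufficient conditions
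can be read from its kernel. The operator is not decomposed, and no Hardy
inequality, maximal function or interpolation theorem is used.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fractional integrals for the modified Hankel transform go back to Muckenhoupt
and Stein \cite{MS}. When the order of the transform is $n/2-1$, they describe
the action of the Riesz potentials of $\R^n$ on radial functions. Rubin
\cite{R} discovered that on such functions the Stein--Weiss inequality
\cite{SW} holds for a larger set of power weights. Other proofs of this were
found by De N\'apoli, Drelichman and Dur\'an \cite{DDD} and by Duoandikoetxea
\cite{Duo}, who also treated sharpness. The definitive result is due to Nowak
and Stempak \cite[Theorem 2.5]{NS}. It gives necessary and sufficient
conditions for every order $\a>-1$ and all $1\le p,q\le\infty$, and it is
restated below as Theorem \ref{thm:main}. See \cite{LN,LYZ} for later work in
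which the results of \cite{NS} are used or discussed.

The only complete proof known to us is the original one. It first bounds the
potential kernel, by dividing the heat kernel into two regimes and applying
integral estimates from an earlier paper. The potential is then decomposed
into a Hardy operator, a dual Hardy operator, and a local operator with a power
or logarithmic singularity. The first two are handled by the theory of weighted
Hardy inequalities, namely Bradley's theorem \cite{B} and the failure of these
inequalities for $q<p$. The local operator is handled by the
Hardy--Littlewood--Sobolev theorem and Young's inequality. Separate
counterexamples for the individual pieces complete the argument.

The purpose of this note is to show that the decomposition, and most of the
work that comes with it, can be avoided. One substitution writes the potential
kernel as a Laplace integral. In the variable $u=\log x$ the weighted potential
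becomes convolution with a positive function $g$, whose tails are exponentials
and whose only possible singularity is at the origin. Put $\theta=1/p-1/q$. On
the boundary of the triangle $0\le 1/q\le 1/p\le 1$, the convolution is bounded
exactly when $g\in L^{1/(1-\theta)}$. Inside the triangle, it is bounded exactly
when $g(u)\lesssim|u|^{\theta-1}$. Written out in terms of the parameters, these
two criteria are the weighted theorem, including its exceptional endpoints.
The proof uses only the size of the Bessel function $I_\a$ at $0$ and $\infty$
and the basic facts of Lebesgue integration. In particular, we prove the case of
the Hardy--Littlewood--Sobolev inequality that we need.

Viewing a homogeneous kernel as a convolution kernel on the multiplicative
half-line is an old idea. The closest precedent is \cite{DDD}, where it is
combined with the weak Young inequality to prove sufficiency for $\a=n/2-1$ and
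$q<\infty$. It also appears in \cite{Be,GIT}, and in \cite{NS} it is applied to
the local operator. The convolution estimates in Lemma \ref{lem:conv} are
known too, and we give their sources there. Our contribution is the short
treatment of the kernel for all $\a>-1$, together with the observation that the
undivided convolution yields the whole theorem: the domain, the necessity, the
sufficiency and the endpoints. The weak type estimates and the Bessel potentials,
which are also studied in \cite{NS}, are not considered here.

Section \ref{sec:prel} contains the definitions and the statements. The kernel
is estimated in Section \ref{sec:ker}, and the main theorem is proved in
Section \ref{sec:LpLq}.

\subsection*{Notation}
We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on the fixed
parameters, and $X\simeq Y$ if $X\lesssim Y\lesssim X$. The minimum of $s$ and
$t$ is $s\wedge t$, and $p'$ is the exponent conjugate to $p$. Integrals of
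non-negative functions may take the value $\infty$. The symbols $L^p$,
$\|\cdot\|_p$, $*$ and $|E|$ refer to Lebesgue measure on $\R$. For
$1\le p\le\infty$, the space $L^p(x^{ap}d\mu)$ consists of those $f$ for which
$x^af\in L^p(d\mu)$.

\section{Preliminaries and statement of results}\label{sec:prel}

\subsection{The setting of the modified Hankel transform}
Fix $\a>-1$ and let $d\mu_\a(x)=x^{2\a+1}dx$ on $(0,\infty)$. The Bessel
operator $-\frac{d^2}{dx^2}-\frac{2\a+1}{x}\frac{d}{dx}$, in the realization
diagonalized by the modified Hankel transform, has the heat kernel
$$
W_t^\a(x,y)=\frac1{2t}\,(xy)^{-\a}\exp\Big(-\frac{x^2+y^2}{4t}\Big)
I_\a\Big(\frac{xy}{2t}\Big),\qquad x,y,t>0.
$$
The modified Bessel function $I_\a$ is positive and continuous on
$(0,\infty)$. It is comparable to $s^\a$ near $0$ and to $s^{-1/2}e^s$ near
$\infty$, see \cite[Chapter 5]{L}. Equivalently,
\begin{equation}\label{bessel}
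I_\a(s)\simeq s^\a(1+s)^{-\a-1/2}e^s,\qquad s>0.
\end{equation}
For $\s>0$, the potential kernel and the Riesz potential are
$$
K^{\a,\s}(x,y)=\frac1{\Gamma(\s)}\int_0^\infty W_t^\a(x,y)\,t^{\s-1}\,dt,
\qquad
I^{\a,\s}f(x)=\int_0^\infty K^{\a,\s}(x,y)f(y)\,d\mu_\a(y).
$$
We write $f\in\Dom I^{\a,\s}$ if $I^{\a,\s}|f|<\infty$ almost everywhere.

The behavior of the kernel near the diagonal is governed by the function
$$
\omega(t)=
\begin{cases}
t^{2\s-1}, & \s<1/2,\\
\log(2/t), & \s=1/2,\\
1, & \s>1/2,
\end{cases}
\qquad 0<t\le1,
$$
with $\omega(0)$ defined as the limit. The following estimate is obtained along
the way.

\begin{thm}[{\cite[Theorem 2.1]{NS}}]\label{thm:ker}
Let $\a>-1$. The kernel $K^{\a,\s}$ is identically infinite for $\s\ge\a+1$,
while for $0<\s<\a+1$
$$
K^{\a,\s}(x,y)\simeq(x+y)^{2\s-2\a-2}\,\omega\Big(\frac{|x-y|}{x+y}\Big),
\qquad x,y>0.
$$
\end{thm}

The main theorem is the following.

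\begin{thm}[{\cite[Theorem 2.5]{NS}}]\label{thm:main}
Suppose that $\a>-1$, $0<\s<\a+1$, $a,b\in\R$ and $1\le p,q\le\infty$.
Put $D=2\a+2$.
\begin{itemize}
\item[(i)] The inclusion $L^p(x^{ap}d\mu_\a)\subset\Dom I^{\a,\s}$ is
equivalent to
$$
2\s-\frac Dp<a<\frac D{p'},
$$
where equality is allowed on either side if $p=1$.
\item[(ii)] The inequality
\begin{equation}\label{main}
\big\|x^{-b}I^{\a,\s}f\big\|_{L^q(d\mu_\a)}\lesssim\big\|x^af\big\|_{L^p(d\mu_\a)},
\qquad f\in L^p(x^{ap}d\mu_\a),
\end{equation}
is equivalent to the five conditions
\begin{itemize}
\item[(a)] $p\le q$;
\item[(b)] $\frac1q=\frac1p+\frac{a+b-2\s}{D}$;
\item[(c)] $a<\frac D{p'}$, with equality allowed if $(p,q)=(1,\infty)$;
\item[(d)] $b<\frac Dq$, with equality allowed if $(p,q)=(1,\infty)$;
\item[(e)] $\frac1p-\frac1q\le2\s$, with equality excluded if $p=1$ or $q=\infty$.
\end{itemize}
\end{itemize}
\end{thm}

Taking $\a=n/2-1$, so that $D=n$, one obtains the sharp Stein--Weiss inequality
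for radial functions on $\R^n$, see \cite[Corollary 2.6]{NS}.

\subsection{The non-modified Hankel and the Hankel--Dunkl settings}
The other two Riesz potentials of \cite{NS} are
$$
\mathcal I^{\a,\s}f(x)=x^{\a+1/2}I^{\a,\s}\big((\cdot)^{-\a-1/2}f\big)(x),
\qquad x>0,
$$
and the integral operator $\mathbb I^{\a,\s}$ on $(\R,|x|^{2\a+1}dx)$ with the
kernel
$$
\mathbb K^{\a,\s}(x,y)=\tfrac12K^{\a,\s}(|x|,|y|)+\tfrac12\,xy\,K^{\a+1,\s}(|x|,|y|).
$$
Their weighted theory follows at once from Theorem \ref{thm:main}.

\begin{cor}[{\cite[Theorems 2.10 and 2.15]{NS}}]\label{cor:other}
Theorem \ref{thm:main} holds for $\mathcal I^{\a,\s}$, with $dx$ in place of
$d\mu_\a$, if in its conditions $a$ and $b$ are replaced by
$$
\tilde a=a+(2\a+1)\Big(\frac12-\frac1p\Big),\qquad
\tilde b=b+(2\a+1)\Big(\frac1q-\frac12\Big).
$$
It holds with unchanged conditions for $\mathbb I^{\a,\s}$, with the measure
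$|x|^{2\a+1}dx$ and the weights $|x|^a$ and $|x|^{-b}$.
\end{cor}

\section{Estimates of the potential kernel}\label{sec:ker}

From now on $\nu=\a+1-\s$. All we need to know about the kernel is contained in
the next lemma.

\begin{lem}\label{lem:k}
We have $K^{\a,\s}(e^u,e^v)=e^{-\nu(u+v)}k(u-v)$, where
\begin{equation}\label{kdef}
k(u)=\frac{2^{-\s}}{\Gamma(\s)}\int_0^\infty e^{-s\cosh u}I_\a(s)\,s^{-\s}\,ds.
\end{equation}
If $\nu\le0$, then $k\equiv\infty$. If $\nu>0$, then
$k(u)\simeq e^{-\nu|u|}\,\omega(|u|\wedge1)$ for $u\in\R$.
\end{lem}

\begin{proof}
For $x=e^u$ and $y=e^v$ we have $x^2+y^2=2xy\cosh(u-v)$, so the substitution
$t=xy/(2s)$ in the definition of $K^{\a,\s}$ gives the identity. Put
$\lambda=\cosh u-1$. By \eqref{bessel},
$$
k(u)\simeq\int_0^\infty e^{-\lambda s}s^{\nu-1}(1+s)^{-\a-1/2}\,ds.
$$
For $\nu\le0$ this integral diverges at $0$, so let $\nu>0$.

If $|u|\ge1$, then $\lambda\ge1/2$ and $\lambda\simeq e^{|u|}$. Replacing $s$ by
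$s/\lambda$ we get
$$
k(u)\simeq\lambda^{-\nu}\int_0^\infty e^{-s}s^{\nu-1}(1+s/\lambda)^{-\a-1/2}\,ds
\simeq e^{-\nu|u|},
$$
because the last factor of the integrand lies between $1$ and
$(1+2s)^{-\a-1/2}$.

If $0<|u|\le1$, then $\lambda<3/5$ and $\lambda\simeq u^2$. The integral over
$(0,1)$ is comparable to $1$, and for $s>1$ the integrand is comparable to
$e^{-\lambda s}s^{-\s-1/2}$. Hence
$$
k(u)\simeq1+\lambda^{\s-1/2}\int_\lambda^\infty e^{-s}s^{-\s-1/2}\,ds
\simeq1+\lambda^{\s-1/2}\int_\lambda^1s^{-\s-1/2}\,ds\simeq\omega(|u|).
$$
The case $u=0$ follows by monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ker}]
Apply Lemma \ref{lem:k}, noting that for $u=\log(x/y)$ we have
$x+y\simeq\sqrt{xy}\,e^{|u|/2}$ and
$|x-y|/(x+y)=\tanh(|u|/2)\simeq|u|\wedge1$.
\end{proof}

\section{$L^p-L^q$ estimates}\label{sec:LpLq}

\subsection{Convolution with a positive kernel}
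Part (1) of the following lemma is a standard test, see \cite{NSa} for more
general lower bounds of this type. Part (2) is classical, cf.\ \cite{H}.
Part (3) is the one-dimensional Hardy--Littlewood--Sobolev inequality, and our
proof is a variant of the level set argument in \cite[Section 4.3]{LL}.

\begin{lem}\label{lem:conv}
Let $g\ge0$ be measurable on $\R$, let $1\le p,q\le\infty$, and put
$\theta=\frac1p-\frac1q$. Consider the inequality
\begin{equation}\label{conv}
\|g*F\|_q\lesssim\|F\|_p,\qquad 0\le F\in L^p.
\end{equation}
\begin{itemize}
\item[(1)] If \eqref{conv} holds, then $\int_{-R}^Rg\lesssim R^\theta$ for all
$R>0$.
\item[(2)] If $p=q$ or $p=1$ or $q=\infty$, then \eqref{conv} holds if and only
if $g\in L^r$, where $\frac1r=1-\theta$.
\item[(3)] If $1<p<q<\infty$ and $g(u)\lesssim|u|^{\theta-1}$, then
\eqref{conv} holds.
\end{itemize}
\end{lem}

\begin{proof}
(1) For $F=\chi_{(-2R,2R)}$ we have $g*F\ge\int_{-R}^Rg$ on $(-R,R)$. Thus
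$R^{1/q}\int_{-R}^Rg\lesssim R^{1/p}$.

(2) Sufficiency is Minkowski's integral inequality if $p=q$ or $p=1$, and
H\"older's inequality if $q=\infty$. Conversely, assume \eqref{conv}. If $p=q$,
let $R\to\infty$ in (1). If $p=1$, take $F_n=n\chi_{(0,1/n)}$. By (1), $g$ is
locally integrable, so $g*F_n\to g$ a.e., and Fatou's lemma gives
$g\in L^q=L^r$. If $q=\infty$, then \eqref{conv} holds by duality for the pair
$(1,p')$, and the preceding case gives $g\in L^{p'}=L^r$.

(3) Here $0<\theta<1$. For any $u\in\R$ and any set $E$ of finite positive
measure, treating $|u-v|<|E|$ and $|u-v|\ge|E|$ separately gives
\begin{equation}\label{set}
\int_E|u-v|^{\theta-1}\,dv\le\Big(\frac2\theta+1\Big)|E|^\theta.
\end{equation}
Let $F,G\ge0$ satisfy $\|F\|_p=\|G\|_{q'}=1$. By Chebyshev's inequality,
$$
m(s):=|\{F>s\}|\le s^{-p},\qquad n(t):=|\{G>t\}|\le t^{-q'}.
$$
Write $F=\int_0^\infty\chi_{\{F>s\}}\,ds$ and
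$G=\int_0^\infty\chi_{\{G>t\}}\,dt$, and apply \eqref{set} in either variable.
This bounds $\int(g*F)\,G$ by a constant times
\begin{align*}
\int_0^\infty\!\!\int_0^\infty
&\big[m(s)n(t)^\theta\big]\wedge\big[n(t)m(s)^\theta\big]\,ds\,dt\\
&\le\int_0^\infty m(s)\int_0^{s^{p/q'}}t^{-q'\theta}\,dt\,ds
+\int_0^\infty n(t)\int_0^{t^{q'/p}}s^{-p\theta}\,ds\,dt\\
&=\frac{p'}{q'}\int_0^\infty m(s)s^{p-1}\,ds
+\frac qp\int_0^\infty n(t)t^{q'-1}\,dt=\frac{p'+q}{pq'}.
\end{align*}
We used the first term of the minimum where $t^{q'}\le s^p$ and the second
elsewhere, and then the identities $1-q'\theta=q'/p'$ and $1-p\theta=p/q$.
Now \eqref{conv} follows by duality.
\end{proof}

\subsection{The setting of the modified Hankel transform}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The kernel is positive, so it is enough to consider $f\ge0$. Put
$$
A=\frac D{p'}-a,\qquad B=\frac Dp+a-2\s,\qquad g(u)=e^{(\nu-A)u}k(u).
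$$
Since $A+B=2\nu$, Lemma \ref{lem:k} gives
\begin{equation}\label{g}
g(u)\simeq
\begin{cases}
e^{-Au}, & u\ge1,\\
\omega(|u|), & |u|\le1,\\
e^{-B|u|}, & u\le-1.
\end{cases}
\end{equation}
The formula $F(v)=e^{(a+D/p)v}f(e^v)$ defines an isometry $f\mapsto F$ of
$L^p(x^{ap}d\mu_\a)$ onto $L^p$. With $y=e^v$ we have
$f(y)\,d\mu_\a(y)=e^{Av}F(v)\,dv$, and so
\begin{equation}\label{red}
I^{\a,\s}f(e^u)=\int_\R e^{-\nu(u+v)}k(u-v)\,e^{Av}F(v)\,dv=e^{-Bu}\,(g*F)(u).
\end{equation}

We begin with (i). By \eqref{red}, the inclusion means that $g*F<\infty$ a.e.\
whenever $0\le F\in L^p$. The stated condition means that $A,B>0$, or
$A,B\ge0$ if $p=1$. If it holds, then $g\in L^1+L^{p'}$ by \eqref{g}, hence
$g*F\in L^p+L^\infty$. If it fails, then on one of the half-lines $v\ge1$,
$v\le-1$ the function $g(v)$ is bounded away from $0$, and for $p=1$ it grows
exponentially. Take $F(v)=(1+|v|)^{-1}$ if $p>1$, and $F(v)=(1+|v|)^{-2}$ if
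$p=1$. Then $F\in L^p$ and $g*F\equiv\infty$.

We turn to (ii). By \eqref{red}, inequality \eqref{main} is the same as
$$
\big\|e^{\delta u}(g*F)(u)\big\|_q\lesssim\|F\|_p,\qquad\text{where}\quad
\delta=\frac Dq-b-B.
$$
Translating $F$ by $h\in\R$ multiplies the left side by $e^{\delta h}$ and does
not change the right side. Since $g>0$, this forces $\delta=0$, which is (b).
So assume (b). Then \eqref{main} is \eqref{conv}, and $B=\frac Dq-b$. Thus
(c) and (d) together say that $A,B>0$, or $A,B\ge0$ if $(p,q)=(1,\infty)$.
Let $\theta=\frac1p-\frac1q$.

\smallskip
\noindent\textbf{Case 1: $p>q$.}
Here $\theta<0$. Letting $R\to\infty$ in Lemma \ref{lem:conv} (1), we see that
\eqref{conv} would give $g=0$ a.e. So (a) is necessary.

\smallskip
\noindent\textbf{Case 2: $p=q$ or $p=1$ or $q=\infty$.}
By Lemma \ref{lem:conv} (2), inequality \eqref{conv} is equivalent to
$g\in L^r$, where $\frac1r=1-\theta$. Note that $r=\infty$ only for
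$(p,q)=(1,\infty)$. Therefore, by \eqref{g}, the two tails of $g$ belong to
$L^r$ exactly when (c) and (d) hold. Next, $\omega\in L^r(0,1)$ exactly when
$\theta<2\s$: for $\s<1/2$ the requirement is $1-2\s<1/r$, for $\s=1/2$ it is
$r<\infty$, and for $\s>1/2$ there is none. In the present case $\theta<2\s$ is
condition (e), both being automatic when $p=q$.

\smallskip
\noindent\textbf{Case 3: $1<p<q<\infty$.}
Here $0<\theta<1$, and (c)--(e) say that $A,B>0$ and $\theta\le2\s$. If this is
so, then \eqref{g} gives $g(u)\lesssim|u|^{\theta-1}$ on $\R$, and
Lemma \ref{lem:conv} (3) yields \eqref{conv}. Conversely, \eqref{conv} implies
$\int_{-R}^Rg\lesssim R^\theta$ by Lemma \ref{lem:conv} (1). If $A\le0$ or
$B\le0$, then this integral is $\gtrsim R$ for large $R$, which is impossible.
For $R\le1$ it is $\gtrsim R^{2\s}$, because $\omega(t)\gtrsim t^{2\s-1}$ for
every $\s>0$. Letting $R\to0$ we get $\theta\le2\s$.

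\smallskip
The three cases cover all pairs $(p,q)$, and the theorem is proved.
\end{proof}

\subsection{The non-modified Hankel and the Hankel--Dunkl settings}
The two reductions below are those of \cite{NS}.

\begin{proof}[Proof of Corollary \ref{cor:other}]
For $h(x)=x^{-\a-1/2}f(x)$ we have
$$
\|x^af\|_{L^p(dx)}=\|x^{\tilde a}h\|_{L^p(d\mu_\a)},\qquad
\|x^{-b}\mathcal I^{\a,\s}f\|_{L^q(dx)}=\|x^{-\tilde b}I^{\a,\s}h\|_{L^q(d\mu_\a)},
$$
which proves the first assertion. For the second, \eqref{bessel} gives
$I_{\a+1}\lesssim I_\a$. Hence $xyK^{\a+1,\s}(x,y)\lesssim K^{\a,\s}(x,y)$ for
$x,y>0$, by Lemma \ref{lem:k} and \eqref{kdef}. It follows that
$|\mathbb K^{\a,\s}(x,y)|\lesssim K^{\a,\s}(|x|,|y|)$ for $xy\ne0$, and
sufficiency is obtained by applying Theorem \ref{thm:main} to $|f(y)|+|f(-y)|$.
Necessity is obtained by taking $f\ge0$ supported in $(0,\infty)$, since
$\mathbb K^{\a,\s}(x,y)\ge\frac12K^{\a,\s}(x,y)$ for $x,y>0$.
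\end{proof}

\begin{thebibliography}{99}

\bibitem{Be}
W. Beckner,
\emph{Pitt's inequality with sharp convolution estimates},
Proc. Amer. Math. Soc. 136 (2008), 1871--1885.

\bibitem{B}
J. S. Bradley,
\emph{Hardy inequalities with mixed norms},
Canad. Math. Bull. 21 (1978), 405--408.

\bibitem{DDD}
P. L. De N\'apoli, I. Drelichman, R. G. Dur\'an,
\emph{On weighted inequalities for fractional integrals of radial functions},
Illinois J. Math. 55 (2011), 575--587.

\bibitem{Duo}
J. Duoandikoetxea,
\emph{Fractional integrals on radial functions with applications to weighted
inequalities},
Ann. Mat. Pura Appl. 192 (2013), 553--568.

\bibitem{GIT}
D. V. Gorbachev, V. I. Ivanov, S. Yu. Tikhonov,
\emph{Riesz potential and maximal function for Dunkl transform},
arXiv:1708.09733.

\bibitem{H}
L. H\"ormander,
\emph{Estimates for translation invariant operators in $L^p$ spaces},
Acta Math. 104 (1960), 93--140.

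\bibitem{LN}
B. Langowski, A. Nowak,
\emph{Mapping properties of fundamental harmonic analysis operators in the
exotic Bessel framework},
arXiv:2005.12223.

\bibitem{L}
N. N. Lebedev,
\emph{Special functions and their applications},
Dover, New York, 1972.

\bibitem{LL}
E. H. Lieb, M. Loss,
\emph{Analysis}, 2nd ed.,
Amer. Math. Soc., Providence, RI, 2001.

\bibitem{LYZ}
H. Liu, Q. Yu, H. Zhou,
\emph{Sharp and endpoint two-weight fractional integral estimates for
Schr\"odinger operators with inverse-square potentials},
arXiv:2607.09585.

\bibitem{MS}
B. Muckenhoupt, E. M. Stein,
\emph{Classical expansions and their relation to conjugate harmonic functions},
Trans. Amer. Math. Soc. 118 (1965), 17--92.

\bibitem{NS}
A. Nowak, K. Stempak,
\emph{Potential operators associated with Hankel and Hankel-Dunkl transforms},
J. Anal. Math. 131 (2017), 277--321; arXiv:1402.3399.

\bibitem{NSa}
E. D. Nursultanov, K. S. Saidahmetov,
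\emph{On lower bound of the norm of integral convolution operator} (Russian),
Fundam. Prikl. Mat. 8 (2002), 141--150.

\bibitem{R}
B. S. Rubin,
\emph{One-dimensional representation, inversion and certain properties of
Riesz potentials of radial functions} (Russian),
Mat. Zametki 34 (1983), 521--533.

\bibitem{SW}
E. M. Stein, G. Weiss,
\emph{Fractional integrals on $n$-dimensional Euclidean space},
J. Math. Mech. 7 (1958), 503--514.

\end{thebibliography}

\end{document}
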